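# Convergence rates for the two-fluid approximations of a finite temperature Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hydrodynamic approximations of the quantum Boltzmann–Gross–Pitaevskii system have so far been derived formally. We prove error estimates for the full nonlinear system, conditional on a priori bounds that exclude blow-up, vortices and closing of the excitation gap. In terms of the Knudsen number $\epsilon$, the two-fluid Euler system is accurate to order $\epsilon^{1/2}$. If the mean force is also bounded in $L^2$, the two-fluid Navier–Stokes system is accurate to order $\epsilon$ in $L^2$, and its hydrodynamic fields to order $\epsilon^{3/2}$ in $H^{-3}$. When the exchange rate $\lambda$ is large and $\hbar$ is small, stable flows converge to Landau's two-fluid equations at the rate $\epsilon^{1/2}+\lambda^{-1/2}+\hbar^2$.

**Keywords:** Bose–Einstein condensate; quantum Boltzmann equation; Gross–Pitaevskii equation; two-fluid hydrodynamics; relative entropy.

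## 1. Introduction

Below its transition temperature, a dilute Bose gas consists of a condensate and a cloud of excited atoms. The two components interact through a mean field and exchange atoms through collisions. Their kinetic theory was developed by Kirkpatrick and Dorfman [15] and by Zaremba, Nikuni and Griffin [20]. It couples a Gross–Pitaevskii equation to a quantum Boltzmann equation with two collision operators: $C_{22}$ acts within the cloud, and $C_{12}$ involves one condensate atom.

When collisions are frequent, one expects two-fluid hydrodynamics. Nikuni and Griffin [17] obtained the Landau–Khalatnikov equations by a Chapman–Enskog expansion. Allemand [1] derived an Euler system without mass exchange. Jin and Tran [14] derived an Euler system with mass exchange and, for a coupling constant that vanishes with $\epsilon$, a Navier–Stokes system. All these derivations are formal.

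Rigorous compressible limits are known for classical gases [5, 7] and for fermions [13]. Alves [2] proves one for the BGK model under a priori bounds. In the presence of a condensate, Arkeryd and Nouri [3] proved well-posedness near equilibrium for a slab model without $C_{22}$ and without the force term. We know of no convergence theorem for the coupled system.

This paper gives three such theorems.

- **Euler (Theorem 4.2).** The system of [14] approximates kinetic solutions with error $O(\epsilon^{1/2})$.
- **Landau (Theorem 4.3).** The error is $O(\epsilon^{1/2}+\lambda^{-1/2}+\hbar^2)$, with no relation imposed between the three parameters.
- **Navier–Stokes (Theorem 5.1).** The Chapman–Enskog expansion holds with remainder $O(\epsilon^{3/2})$, and the mean field is kept at full strength. The error in the hydrodynamic fields is smaller than the viscous terms, so the theorem distinguishes Navier–Stokes from Euler.

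The theorems are conditional. They compare a given smooth fluid solution with any kinetic solution that obeys the bounds (2.5), and we do not construct either solution. To our knowledge even local well-posedness of the full kinetic system is open. For Theorems 4.2 and 4.3 we also need the fluid state to have a small exchange integral, and outside the scaling of [14] a stability condition. We assume no Gaussian tail, no lower bound on the distribution function and no bound on its derivatives.

The method is relative entropy [8, 19, 18]. We weight the entropy by the temperature as in [10], treat the quantum pressure as in [11], and use a weighted Pinsker inequality in the spirit of [4]. Controlling fluxes by entropy production through the inverse linearized operator is an idea from [12, 18]. Two further ingredients are needed here. One is a dissipation estimate for $C_{12}$, whose resonant set depends on second derivatives of the unknown. The other is a duality bound for the entropy flux that requires only polynomial tails.

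Section 2 introduces the system and its scalings, and Section 3 contains the estimates on the collision operators. Section 4 treats the Euler and Landau limits, and Section 5 the Navier–Stokes approximation.

## 2. The quantum kinetic system and scalings

### 2.1 The quantum kinetic system

As in [14], we omit the trapping potential. Let $r\in\mathbb T^3$ and $p\in\mathbb R^3$. The cloud has distribution $f(t,r,p)$ and moments $(n,j,E)=\int(1,p,\frac12|p|^2)f\,dp$. The condensate has density $\rho$ and curl-free velocity $v$. The system is

$$\mathbb Df:=\partial_tf+p\cdot\nabla f-\nabla U\cdot\nabla_pf=\lambda C_{12}[f]+\epsilon^{-1}C_{22}[f],\tag{2.1}$$

$$\partial_t\rho+\nabla\cdot(\rho v)=-S,\qquad \partial_tv+\nabla\big(\tfrac12|v|^2+\mu_c\big)=0,\tag{2.2}$$

where $S=\lambda\Gamma$, $\Gamma=\int C_{12}[f]\,dp$, and

$$U=2g(\rho+n),\qquad \mu_c=g(\rho+2n)+Q,\qquad Q=-\frac{\hbar^2}{2}\frac{\Delta\sqrt\rho}{\sqrt\rho}.$$

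Equations (2.2) are the Madelung form of the Gross–Pitaevskii equation. We call $\omega=U-\mu_c=g\rho-Q$ the *gap*.

Write $f_i=f(p_i)$, $q_i=p_i-v$ and $[\zeta]=\zeta_1+\zeta_2-\zeta_3-\zeta_4$. The collision operators are given by

$$\int\zeta\,C_{22}\,dp=-\frac14\int(Y^+-Y^-)[\zeta]\,d\sigma_{22},\qquad \int\zeta\,C_{12}\,dp=-\int(X^+-X^-)(\zeta_1-\zeta_2-\zeta_3)\,d\sigma_{12},\tag{2.3}$$

with

$$Y^+=f_1f_2(1+f_3)(1+f_4),\qquad Y^-=(1+f_1)(1+f_2)f_3f_4,$$
$$X^+=f_1(1+f_2)(1+f_3),\qquad X^-=(1+f_1)f_2f_3,$$
$$d\sigma_{22}=\delta([p])\,\delta([\tfrac12|p|^2])\,dp_1\cdots dp_4,\qquad d\sigma_{12}=\rho\,\delta(q_1-q_2-q_3)\,\delta(q_2\cdot q_3-\omega)\,dp_1dp_2dp_3.$$

The constraint $q_2\cdot q_3=\omega$ is the conservation of energy in a collision with a condensate atom of energy $\mu_c+\frac12|v|^2$.

### 2.2 Scalings and admissible solutions

We fix $g>0$ and let $\epsilon,\hbar\in(0,1]$ and $\lambda>0$ vary. The Euler regime of [14] corresponds to $\hbar=\lambda=1$, and its Navier–Stokes regime to $\hbar=1$, $\lambda=\epsilon$.

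Let $h(x)=x\log x-(1+x)\log(1+x)$, and set

$$D_{22}=\frac14\int(Y^+-Y^-)\log\frac{Y^+}{Y^-}\,d\sigma_{22},\qquad D_{12}=\int(X^+-X^-)\log\frac{X^+}{X^-}\,d\sigma_{12}.$$

Fix $M\ge1$ and $t_*>0$, and write $\langle p\rangle=(1+|p|^2)^{1/2}$.

**Definition 2.1.** A distributional solution of (2.1)–(2.2) on $[0,t_*]$ is *admissible* if $(f,\rho,v)\in C_t(L^1\times H^1\times L^2)$, $n,v,\omega\in L^2_tH^1$, and

$$\partial_t\int h(f)\,dp+\nabla\cdot\int p\,h(f)\,dp\le-\lambda D_{12}-\epsilon^{-1}D_{22},\tag{2.4}$$

$$0\le f\le M\langle p\rangle^{-20},\qquad |v|\le M,\qquad M^{-1}\le\rho\le M,\qquad M^{-1}\le\omega\le M.\tag{2.5}$$

The Sobolev regularity only justifies the integrations by parts, and its size is not used. Positive classical solutions satisfy (2.4) with equality. The bound on $f$ excludes the blow-up found in [9]. The bounds on $\rho$ and $\omega$ imply $\hbar^2|\Delta\sqrt\rho|\le C$.

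All constants $c,C$ below depend only on $M,g,t_*$. Differential inequalities are understood after integration in time.

## 3. Properties of the collision operators

### 3.1 Collision invariants and equilibria

The invariants of $C_{22}$ are the functions $\Psi=k_0+k_1\cdot p+\frac12k_2|p|^2$. Put

$$\Psi\{v,\omega\}=k_0+k_1\cdot v+k_2\big(\tfrac12|v|^2-\omega\big).$$

On the support of $\sigma_{12}$ we have $\Psi_1-\Psi_2-\Psi_3=-\Psi\{v,\omega\}$. Hence

$$\int\Psi\,C_{12}\,dp=\Psi\{v,\omega\}\,\Gamma.\tag{3.1}$$

The equilibria of $C_{22}$ are

$$F=\frac1{e^{\psi/T}-1},\qquad \psi=\tfrac12|p-u|^2+m.$$

We write $N=F(1+F)$ and $\ell=h'(F)=-\psi/T$.

A *regular state* is a collection of fields $(u,T,m,\bar\rho,\bar v,\bar S)$ bounded by $M$ in $C^{10}([0,t_*]\times\mathbb T^3)$, with $\bar v$ curl-free and $T,m,\bar\rho,\bar\omega\ge M^{-1}$. Here $\bar n,\bar U,\bar\omega,\bar\Gamma,\bar{\mathbb D}$, and so on, are computed from $(F,\bar\rho,\bar v)$. The field $\bar S$ is for now arbitrary.

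From now on we compare an admissible solution with a regular state. A tilde denotes a difference: $\tilde f=f-F$, $\tilde\rho=\rho-\bar\rho$, and so on. Put $w=\bar v-u$ and

$$a=\psi\{\bar v,\bar\omega\}=m+\tfrac12|w|^2-\bar\omega,\qquad b=\psi\{v,\omega\}=a+w\cdot\tilde v+\tfrac12|\tilde v|^2-\tilde\omega.\tag{3.2}$$

All estimates in this section are pointwise in $(t,r)$.

### 3.2 The linearized operator of $C_{22}$

We use two descriptions of $\sigma_{22}$, whose energy constraint reads $(p_3-p_1)\cdot(p_3-p_2)=0$.

- For fixed $p_1,p_2$, the point $p_3$ is uniformly distributed on the sphere with diameter $[p_1,p_2]$, with total mass $\pi|p_1-p_2|$.
- For fixed $p_2,p_3$, the point $p_1$ ranges over the plane through $p_3$ orthogonal to $p_2-p_3$, with density $|p_2-p_3|^{-1}$. The same holds with the indices 1 and 2 exchanged.

Let $(\zeta,\zeta')_N=\int\zeta\zeta'N\,dp$. Let $\mathbb P$ be the associated orthogonal projection onto the invariants, and $\mathbb P^\perp=1-\mathbb P$. Define

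$$L\zeta(p_1)=\int W\,[\zeta]\,\frac{d\sigma_{22}}{dp_1},\qquad W=\frac{F_2(1+F_3)(1+F_4)}{1+F_1}.$$

Then $(\zeta,L\zeta')_N=\frac14\int\bar Y[\zeta][\zeta']\,d\sigma_{22}$, where $\bar Y=N_1W$ is the common value of $Y^\pm$ at $f=F$. Let $\mathcal X_k$ be the space with norm $\|\langle p\rangle^{-k}\zeta\|_\infty$.

**Lemma 3.1.** *The operator $L+\mathbb P:\mathcal X_3\to\mathcal X_4$ is invertible, and its inverse depends smoothly on $(u,T,m)$ for $T,m>0$.*

*Proof.* Write $L=\nu-\mathcal K$, where $\nu=\int W\,d\sigma_{22}/dp_1$. Since $W\asymp F_2$, we have $\nu\asymp\langle p\rangle$.

Let $|p_1|\to\infty$ with $p_1/|p_1|\to e$. For fixed $p_2$ and almost every collision direction $\varsigma\in\mathbb S^2$, we have $W\to F_2$ and $p_{3,4}/|p_1|\to(e\pm\varsigma)/2$. The spherical mean of $|(e+\varsigma)/2|^3$ is $2/5$. By dominated convergence,

$$\frac1{\nu\langle p_1\rangle^3}\int W\big(\langle p_2\rangle^3+\langle p_3\rangle^3+\langle p_4\rangle^3\big)\frac{d\sigma_{22}}{dp_1}\longrightarrow\frac45 .$$

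So for large $R$, the operator $1_{|p|>R}\,\nu^{-1}\mathcal K$ has norm less than one on $\mathcal X_3$.

For $|p_1|\le R$, the plane containing $p_2$ is at distance at least $|p_3|-2R$ from the origin. The kernel of $\mathcal K$ is therefore bounded by $C_R|p_1-p'|^{-1}e^{-c|p'|^2}$, and it is continuous off the diagonal. By Arzelà–Ascoli, $1_{|p|\le R}\,\nu^{-1}\mathcal K$ is compact. Thus $\nu^{-1}(L+\mathbb P)$ is Fredholm of index zero.

If $(L+\mathbb P)\zeta=0$, pairing with $\zeta$ gives $\mathbb P\zeta=0$ and $[\zeta]=0$ almost everywhere. The latter forces $\zeta$ to be an invariant [6, Chapter 3], so $\zeta=0$.

Finally, every derivative of $W$ in $(u,T,m)$ is $O(e^{-c|p_2|^2})$. Hence $L+\mathbb P$ is smooth in operator norm, and so is its inverse. ∎

We write $L^{-1}\chi=(L+\mathbb P)^{-1}\mathbb P^\perp\chi$. This function is orthogonal to the invariants, and $LL^{-1}\chi=\mathbb P^\perp\chi$.

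With $V=p-u$ and $A=V\otimes V-\frac13|V|^2I$, the Chapman–Enskog corrector is

$$\varphi=-L^{-1}\bar{\mathbb D}\ell=-L^{-1}\Big(\frac{A:\nabla u}{T}+\frac{|V|^2\,V\cdot\nabla T}{2T^2}\Big).$$

The second equality holds because the other terms of $\bar{\mathbb D}\ell$ are invariants. The functions $L^{-1}A$ and $L^{-1}(|V|^2V)$ depend on $(p,u)$ only through $V$. Their smoothness in $u$ therefore gives smoothness in $p$, and

$$|\varphi|+|\partial_t\varphi|+|\nabla\varphi|+|\nabla_p\varphi|\le C\langle p\rangle^3.\tag{3.3}$$

### 3.3 Hydrodynamic quantities and relative entropy

Set $h(f|F)=h(f)-h(F)-\ell\tilde f$, and

$$H=\int h(f|F)\,dp,\qquad \Lambda=\int\max\{f(1+f),N\}\,dp,\qquad \chi_*=\langle p\rangle^3\frac{\tilde f}{f+F}.$$

Let $\xi$ be the invariant for which $N\xi$ and $\tilde f$ have the same five moments. Then $\int\tilde f\,\mathbb P\chi\,dp=(\xi,\chi)_N$ for every $\chi$.

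**Lemma 3.2.** *We have*

$$\|\langle p\rangle^8\tilde f\|_{L^1_p}+\|\langle p\rangle^8\tilde f\|_{L^2_p}+\|\xi\|_{\mathcal X_2}\le C\sqrt H,\qquad \tilde n^2\le2\Lambda H,\tag{3.4}$$

$$|(\zeta,\chi_*)_N|\le C\|\zeta\|_{\mathcal X_3}\sqrt H,\qquad \int\langle p\rangle h(f|F)\,dp\le CH+C\Big|\int\tilde f\,\mathbb P^\perp\chi_*\,dp\Big|.\tag{3.5}$$

*Proof.* Since $h''(x)=1/(x(1+x))$,

$$h(f|F)\ge\frac{\tilde f^2}{2\max\{f(1+f),N\}}\ge\frac{c\,\tilde f^2}{f+F}.$$

The Cauchy–Schwarz inequality and $f+F\le C\langle p\rangle^{-20}$ give (3.4). The first bound in (3.5) follows from $N|\chi_*|\le C\langle p\rangle^3|\tilde f|$.

Next, $h(f|F)\le f\log(f/F)-f+F$. This is at most $\tilde f^2/F$ when $f\le2F$, and at most $C\langle p\rangle^2f$ when $f>2F$. In both cases $\langle p\rangle h(f|F)\le C\chi_*\tilde f$. It remains to note that $\int\tilde f\,\mathbb P\chi_*\,dp=(\xi,\chi_*)_N=O(H)$. ∎

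Put

$$\alpha=\sqrt{Y^+}-\sqrt{Y^-},\qquad\beta=\tfrac12\big(\sqrt{Y^+}+\sqrt{Y^-}\big),\qquad D=\int\alpha^2\,d\sigma_{22}.$$

The inequality $(x-y)\log(x/y)\ge4(\sqrt x-\sqrt y)^2$ gives $D\le D_{22}$. By (2.3), $\int\zeta C_{22}\,dp=-\frac12\int\alpha\beta[\zeta]\,d\sigma_{22}$.

**Lemma 3.3.** *Uniformly for $\zeta,\zeta',\chi$ in bounded subsets of $\mathcal X_3$,*

$$\int\tilde f\,L\zeta\,dp=\frac12\int\alpha\beta[\zeta]\,d\sigma_{22}+O(H),\tag{3.6}$$

$$\int\beta^2[\zeta][\zeta']\,d\sigma_{22}=4(\zeta,L\zeta')_N+O(\sqrt H),\tag{3.7}$$

$$\Big|\int\tilde f\,\mathbb P^\perp\chi\,dp\Big|\le C\big(H+\sqrt D\big).\tag{3.8}$$

*Proof.* For $\phi,\phi'\ge0$, the two descriptions of $\sigma_{22}$ give

$$\int\phi_1\phi_2'\,d\sigma_{22}\le C\|\langle p\rangle\phi\|_1\|\langle p\rangle\phi'\|_1,\qquad \int\langle p_1\rangle^{-4}\phi_2\phi_3'\,d\sigma_{22}\le C(\|\phi\|_1+\|\phi\|_2)\|\phi'\|_1.\tag{3.9}$$

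Conservation of energy gives $|[\zeta]|\le C\langle p_1\rangle^3\langle p_2\rangle^3$.

The quartic terms cancel in $Y^+-Y^-$, so by symmetry

$$\frac12\int\alpha\beta[\zeta]\,d\sigma_{22}=\frac12\int f_1f_2(1+f_3+f_4)[\zeta]\,d\sigma_{22}.$$

Insert $f=F+\tilde f$. The term of degree zero vanishes. The linear term is $\frac14\int\bar Y[\tilde f/N][\zeta]\,d\sigma_{22}=\int\tilde fL\zeta\,dp$, and it converges absolutely because $\bar Y/N_1\le CF_2$. Up to symmetry, each remaining product is bounded by $C|\tilde f_1\tilde f_2|$ or by $F_1|\tilde f_2\tilde f_3|$. By (3.9) and (3.4), these contribute $O(H)$. This proves (3.6).

Since $\beta^2$ lies between $Y^+$ and $Y^-$, for (3.7) it suffices by symmetry to integrate $|Y^+-\bar Y|$ against $\langle p_1\rangle^6\langle p_2\rangle^6$. Up to symmetry, $|Y^+-\bar Y|$ is bounded by terms $C|\tilde f_1|\langle p_2\rangle^{-20}$ and $C\langle p_1\rangle^{-20}\langle p_2\rangle^{-20}|\tilde f_3|$. Again (3.9) and (3.4) apply.

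For (3.8), take $\zeta=L^{-1}\chi$ in (3.6), and use Cauchy–Schwarz and (3.7). ∎

### 3.4 Estimating the exchange term

Let $\mathfrak e=H+\tilde\rho^2+|\tilde v|^2$, and define

$$Z=\int(X^+-e^{a/T}X^-)\,d\sigma_{12},\qquad a_1=w\cdot\tilde v-\tilde\omega-T\xi\{\bar v,\bar\omega\},$$

$$J=-\lambda TD_{12}+aS+\bar Sa_1.$$

The quantity $J$ will collect all the exchange terms in the free energy balance.

**Lemma 3.4.** *We have*

$$\tilde\omega^2+|\Gamma-\bar\Gamma|^2\le C(Z^2+\mathfrak e).\tag{3.10}$$

*There is $\Gamma_*=\Gamma_*(M,g)>0$ such that, if $|\bar S|\le\Gamma_*\lambda$, then*

$$J\le-c\lambda Z^2+C\mathfrak e+C|\bar S|\sqrt D+C\lambda^{-1}|\bar S-\lambda\bar\Gamma|^2.\tag{3.11}$$

*Proof. Step 1: bounds on $\sigma_{12}$.* For fixed $p_1$, the vector $q_2$ lies on a sphere, and the total mass is at most $\pi\rho|q_1|$. For fixed $p_2$, the vector $q_3$ lies on a plane at distance $\omega/|q_2|$ from the origin, with density $\rho/|q_2|$. The integral of $\langle q_3\rangle^{-4}$ for this measure is $\pi\rho|q_2|/(|q_2|^2+\omega^2)\le\pi\rho/(2\omega)$. Hence, for $\phi\ge0$,

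$$\int\phi_1\,d\sigma_{12}\le C\int\langle p\rangle\phi\,dp,\qquad \int\phi_2\langle p_3\rangle^{-4}\,d\sigma_{12}\le C\int\phi\,dp.\tag{3.12}$$

On the support of $\sigma_{12}$ we have $|q_1|^2=|q_2|^2+|q_3|^2+2\omega$. Thus $\langle p_2\rangle+\langle p_3\rangle\le C\langle p_1\rangle$ and $X^\pm\le C\langle p_1\rangle^{-20}$, so

$$\int(X^++X^-)\langle p_1\rangle^3\,d\sigma_{12}\le C.\tag{3.13}$$

Expand $X^\pm$ in powers of $\tilde f$. By (3.12) and (3.4), the linear terms have integral $O(\sqrt H)$. The higher terms have integral $O(H)$, because

$$|\tilde f_1\tilde f_2|\le C\langle p_1\rangle^4\tilde f_1^2+\langle p_3\rangle^{-4}\tilde f_2^2,\qquad |\tilde f_2\tilde f_3|\le\frac{\langle p_2\rangle^4}{\langle p_3\rangle^4}\tilde f_2^2+\frac{\langle p_3\rangle^4}{\langle p_2\rangle^4}\tilde f_3^2 .$$

*Step 2: expansion of $Z$.* Let $X_F^\pm$ denote $X^\pm$ with $F$ in place of $f$. On the support of $\sigma_{12}$ we have $X_F^+=e^{b/T}X_F^-$. Put $K=\int X_F^+\,d\sigma_{12}$. The substitution $q_i\to\sqrt\omega\,q_i$ shows that $K$ is a smooth positive function of $(\rho,v,\omega,u,T,m)$. Therefore

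$$K,\bar K\ge c,\qquad|K-\bar K|\le C(\sqrt{\mathfrak e}+|\tilde\omega|),\qquad\bar\Gamma=(1-e^{-a/T})\bar K.$$

By Step 1,

$$Z=K\big(1-e^{(a-b)/T}\big)+O(\sqrt H),\qquad \Gamma=K\big(1-e^{-b/T}\big)+O(\sqrt H).$$

As $a$ and $b$ are bounded, the first identity gives $|b-a|\le C(|Z|+\sqrt H)$. Together with (3.2) and the second identity, this proves (3.10).

In the part of $Z$ that is linear in $\tilde f$, replace $e^{a/T}$ by $e^{b/T}$. The error is $O(|b-a|\sqrt H)$, and the result is

$$\int X_F^+\Big(\frac{\tilde f_1}{N_1}-\frac{\tilde f_2}{N_2}-\frac{\tilde f_3}{N_3}\Big)d\sigma_{12}=:\int\chi_0\tilde f\,dp.$$

Since $X_F^+/N_1\le C$ and $X_F^+/N_2\le CF_3$, (3.12) gives $|\chi_0|\le C\langle p\rangle$. We may therefore apply (3.8) to $\chi_0$. The projected part is explicit:

$$\int\tilde f\,\mathbb P\chi_0\,dp=\int X_F^+(\xi_1-\xi_2-\xi_3)\,d\sigma_{12}=-K\xi\{v,\omega\}.$$

It follows that

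$$TZ=K\big(b-a-T\xi\{v,\omega\}\big)+O\big((b-a)^2+H+\sqrt D\big).$$

Using (3.2), (3.10) and the bound on $K-\bar K$, we obtain

$$|TZ-\bar Ka_1|\le C\big(\mathfrak e+Z^2+\sqrt D\big).\tag{3.14}$$

*Step 3: dissipation.* For $x,y\ge0$, $k\in\mathbb R$ and $y'=e^ky$,

$$(x-y)\log\frac xy\ge k(x-y)+(1-e^{-k})(x-y')+\big(\sqrt x-\sqrt{y'}\big)^2 .$$

Indeed, the left side equals $k(x-y)+x\log(x/y')+e^{-k}y'\log(y'/x)$. Now use $x\log(x/y')\ge x-y'+(\sqrt x-\sqrt{y'})^2$ and $y'\log(y'/x)\ge y'-x$.

Apply this with $x=X^+$, $y=X^-$ and $k=a/T$. By Cauchy–Schwarz and (3.13), the last term has integral at least $cZ^2$. Hence $TD_{12}\ge a\Gamma+T\bar\Gamma Z/\bar K+cZ^2$, and

$$J\le-c\lambda Z^2+\frac{\bar S}{\bar K}(\bar Ka_1-TZ)+\frac{\bar S-\lambda\bar\Gamma}{\bar K}\,TZ.$$

Insert (3.14). The term $C|\bar S|Z^2$ is absorbed if $\Gamma_*$ is small, and Young's inequality handles the last term. ∎

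## 4. The two-fluid Euler limit

Let $\Pi=\frac13\int|V|^2F\,dp$, so that $\bar E=\frac12\bar n|u|^2+\frac32\Pi$. The fluid balance laws are

$$\begin{aligned}
\partial_t\bar n+\nabla\cdot(\bar nu)&=\bar S,\\
\partial_t(\bar nu)+\nabla\cdot(\bar nu\otimes u)+\nabla\Pi+\bar n\nabla\bar U&=\bar S\bar v,\\
\partial_t\bar E+\nabla\cdot\big((\bar E+\Pi)u\big)+\bar nu\cdot\nabla\bar U&=\bar S\big(\tfrac12|\bar v|^2-\bar\omega\big),
\end{aligned}\tag{4.1}$$

$$\partial_t\bar\rho+\nabla\cdot(\bar\rho\bar v)=-\bar S,\qquad\partial_t\bar v+\nabla\big(\tfrac12|\bar v|^2+\bar\mu_c\big)=0.\tag{4.2}$$

Equations (4.1) state that $\int\Psi\,\bar{\mathbb D}F\,dp=\bar S\,\Psi\{\bar v,\bar\omega\}$ for every invariant $\Psi$. The choice $\bar S=\lambda\bar\Gamma$ gives the Euler system of [14].

A regular state has *defect* $\gamma$ if it satisfies the equation for $\bar\rho$ exactly and the other equations up to errors bounded by $\gamma$.

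### 4.1 The relative free energy

Let $\theta=\log(\rho/\bar\rho)$. We measure the error by

$$\mathcal E=\int\big(H+\tilde\rho^2+|\tilde v|^2+\hbar^2|\nabla\theta|^2\big)dr.$$

By (3.4), $\sqrt{\mathcal E}$ controls the $L^2$ norms of $\langle p\rangle^8\tilde f$, $\tilde\rho$, $\tilde v$ and $\hbar\nabla\tilde\rho$. The relative free energy is

$$\mathcal H=\int\Big(TH+\tfrac12\rho|\tilde v|^2+\tilde\rho\,w\cdot\tilde v+g\big(\tfrac12\tilde\rho^2+2\tilde\rho\tilde n+\tilde n^2\big)+\tfrac{\hbar^2}8\rho|\nabla\theta|^2\Big)dr.$$

The term $\tilde\rho\,w\cdot\tilde v$ appears because the condensate energy is measured in the frame of the normal fluid. It will cancel a loss of derivatives.

**Proposition 4.1.** *For a regular state with defect $\gamma$,*

$$\frac{d\mathcal H}{dt}\le\int\Big(-\frac T\epsilon D+J+T\int\tilde fL\varphi\,dp+C\int\langle p\rangle h(f|F)\,dp\Big)dr+C(\mathcal E+\gamma^2).$$

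*Proof.* We write $\mathcal R$ for any term that is $O(\mathcal E+\gamma^2)$.

*The cloud.* We have $h(f|F)=h(f)-\ell f+\log(1+F)$ and $\mathbb D\log(1+F)=F\,\mathbb D\ell$. So (2.1), (2.4) and (3.1) give

$$\partial_tH+\nabla\cdot\int p\,h(f|F)\,dp\le-\frac D\epsilon-\lambda D_{12}+\frac{bS}T-\int\tilde f\,\mathbb D\ell\,dp.$$

Here $\mathbb D\ell=\mathbb P\bar{\mathbb D}\ell-L\varphi+T^{-1}V\cdot\nabla\tilde U$. By (4.1),

$$\int\tilde f\,\mathbb P\bar{\mathbb D}\ell\,dp=\int\xi\,\bar{\mathbb D}F\,dp=\bar S\xi\{\bar v,\bar\omega\}+O(\gamma\sqrt H).$$

Multiplying by $T$ and integrating, we find

$$\begin{aligned}\frac d{dt}\int TH\le\int\Big(&-\frac T\epsilon D-\lambda TD_{12}+bS-T\bar S\xi\{\bar v,\bar\omega\}-\nabla\tilde U\cdot(\tilde j-u\tilde n)\\&+T\int\tilde fL\varphi\,dp+C\int\langle p\rangle h(f|F)\,dp\Big)+\mathcal R.\end{aligned}\tag{4.3}$$

*Kinetic energy of the condensate.* Since both velocities are curl-free,

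$$\partial_t\tilde v+v\cdot\nabla\tilde v+\tilde v\cdot\nabla\bar v=-\nabla\tilde\mu_c+O(\gamma),\qquad\partial_t\tilde\rho+\nabla\cdot(v\tilde\rho+\bar\rho\tilde v)=-\tilde S.$$

Differentiate $\int\tilde\rho\,w\cdot\tilde v$ and integrate by parts. The two terms $\pm\tilde\rho\,w\cdot(v\cdot\nabla)\tilde v$ cancel. The only other term containing $\nabla\tilde v$ is $\bar\rho\,w\cdot(\tilde v\cdot\nabla)\tilde v=\frac12\bar\rho\,w\cdot\nabla|\tilde v|^2$, whose integral is $\mathcal R$. The derivative of $\int\frac12\rho|\tilde v|^2$ is computed with (2.2). Together,

$$\frac d{dt}\int\big(\tfrac12\rho|\tilde v|^2+\tilde\rho\,w\cdot\tilde v\big)=-\int\Big((\rho\tilde v+\tilde\rho w)\cdot\nabla\tilde\mu_c+\tfrac12S|\tilde v|^2+\tilde S\,w\cdot\tilde v\Big)+\mathcal R.\tag{4.4}$$

*Potential energy.* From $Q=-\frac{\hbar^2}4(\Delta\log\rho+\frac12|\nabla\log\rho|^2)$ we get

$$\rho\tilde Q=-\tfrac{\hbar^2}4\big(\nabla\cdot(\rho\nabla\theta)-\tfrac12\rho|\nabla\theta|^2\big).$$

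This has two consequences:

$$\int\chi\,\tilde\rho\,\tilde Q=\mathcal R\quad\text{for }\chi\text{ bounded in }C^1,\qquad\int\rho\,(u\cdot\nabla\theta)\,\tilde Q=\mathcal R.\tag{4.5}$$

For the first, write $\tilde\rho=(1-e^{-\theta})\rho$ and integrate by parts once. The second integral equals

$$\frac{\hbar^2}4\int\Big(\rho\,\nabla u:\nabla\theta\otimes\nabla\theta+\tfrac12\bar\rho\,u\cdot\nabla\big(e^\theta|\nabla\theta|^2\big)\Big),$$

and one more integration by parts shows that it is $\mathcal R$.

Using $\partial_t\theta=\partial_t\rho/\rho-\partial_t\bar\rho/\bar\rho$ and (4.5), we find

$$\frac d{dt}\int\frac{\hbar^2}8\rho|\nabla\theta|^2=\int\tilde Q\Big(\partial_t\tilde\rho-\tilde\rho\,\frac{\partial_t\bar\rho}{\bar\rho}\Big)+\mathcal R=\int\tilde Q\,\partial_t\tilde\rho+\mathcal R.$$

The last two terms of $\mathcal H$ therefore have derivative

$$\int\big(\tilde U\partial_t\tilde n+\tilde\mu_c\partial_t\tilde\rho\big)+\mathcal R=\int\Big(\nabla\tilde U\cdot\tilde j+\nabla\tilde\mu_c\cdot(\rho\tilde v+\tilde\rho\bar v)+\tilde S\tilde\omega\Big)+\mathcal R.\tag{4.6}$$

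*The sum.* Add (4.3), (4.4) and (4.6). By (3.2), the exchange terms add up to $J$. The gradient terms add up to

$$\int u\cdot(\tilde n\nabla\tilde U+\tilde\rho\nabla\tilde\mu_c)=g\int u\cdot\nabla\big(\tfrac12\tilde\rho^2+2\tilde\rho\tilde n+\tilde n^2\big)-\int\tilde Q\,\nabla\cdot(\tilde\rho u).$$

The first integral on the right is $\mathcal R$ after integration by parts. The second is $\mathcal R$ by (4.5), since $\nabla\cdot(\tilde\rho u)=\rho\,u\cdot\nabla\theta+\tilde\rho\,\nabla\cdot(\bar\rho u)/\bar\rho$. ∎

### 4.2 Convergence to the Euler system

The interaction energy is not convex, so $\mathcal H$ need not be coercive. We consider two cases.

**(A)** $\hbar=1$, $\lambda\le1$ and $\bar S=\lambda\bar\Gamma$. This contains the collision scalings of [14].

**(B)** $\hbar$ and $\lambda$ are arbitrary, and almost everywhere

$$\Big(2g+\frac T\Lambda\Big)\Big(g-\frac{|w|^2}\rho\Big)\ge4g^2+M^{-1}.$$

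For $f=F$ and $w=0$, condition (B) expresses the thermodynamic stability $T/\int N\,dp>2g$. For $w\ne0$, it also imposes a critical counterflow velocity.

In case (B), put $\mathcal H_*=\mathcal H$. For $\tau<1$, (3.4) and Young's inequality give

$$\tau\big(TH+\tfrac12\rho|\tilde v|^2\big)+\tilde\rho\,w\cdot\tilde v\ge\frac{\tau T}{2\Lambda}\tilde n^2-\frac{|w|^2}{2\tau\rho}\tilde\rho^2.$$

Add the interaction energy. By (B), the resulting quadratic form in $(\tilde n,\tilde\rho)$ is uniformly positive for $\tau$ close to 1. Hence $\mathcal H_*\asymp\mathcal E$.

In case (A), put $\mathcal H_*=\mathcal H+\Theta\int\tilde\rho^2$. Then $\mathcal H_*\asymp\mathcal E$ for a large constant $\Theta$. Since $\hbar=1$ and $\lambda\le1$, (3.10) gives

$$\frac d{dt}\int\tilde\rho^2=2\int\nabla\tilde\rho\cdot(\rho v-\bar\rho\bar v)-2\lambda\int\tilde\rho\,(\Gamma-\bar\Gamma)\le C\mathcal E+C\lambda\int|\tilde\rho||Z|.$$

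By Young's inequality, the last term is absorbed by the dissipation in (3.11), at the cost of $C\mathcal E$.

In both cases, if $|\bar S|\le\Gamma_*\lambda$, Proposition 4.1 and Lemma 3.4 yield

$$\begin{aligned}\frac{d\mathcal H_*}{dt}+\int\Big(\frac T\epsilon D+c\lambda Z^2\Big)\le{}&\int\Big(T\int\tilde fL\varphi\,dp+C\int\langle p\rangle h(f|F)\,dp+C|\bar S|\sqrt D\Big)\\&+C\Big(\mathcal E+\gamma^2+\lambda^{-1}\|\bar S-\lambda\bar\Gamma\|_\infty^2\Big).\end{aligned}\tag{4.7}$$

By (3.5) and (3.8), the integrand on the right is at most $C(H+\sqrt D)\le TD/\epsilon+C(H+\epsilon)$. Gronwall's lemma gives

$$\sup_{t\le t_*}\mathcal E(t)\le C\Big(\mathcal E(0)+\epsilon+\gamma^2+\lambda^{-1}\|\bar S-\lambda\bar\Gamma\|^2_\infty\Big).\tag{4.8}$$

Taking $\gamma=0$ and $\bar S=\lambda\bar\Gamma$, we have proved the following.

**Theorem 4.2 (Euler limit).** *Let a regular state solve (4.1)–(4.2) with $\bar S=\lambda\bar\Gamma$ and $|\bar\Gamma|\le\Gamma_*$. In either case (A) or (B), every admissible solution satisfies*

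$$\sup_{t\le t_*}\mathcal E(t)\le C\big(\mathcal E(0)+\epsilon\big),$$

*with $C$ independent of $\epsilon$, $\lambda$ and $\hbar$.*

The condition $|\bar\Gamma|\le\Gamma_*$ keeps the chemical potentials of the two components close. It does not require the flow to be near a constant state. There is a heuristic reason to expect some such condition. The function $\bar\Gamma$ vanishes both at $a=0$ and as $\bar\omega\to\infty$, so $\partial\bar\Gamma/\partial\bar\omega$ is positive somewhere. Since $\bar\omega$ contains $\hbar^2\Delta\bar\rho/(4\bar\rho)$, the exchange term acts there as a backward diffusion.

### 4.3 Comparison with Landau's theory

The Euler system of [14] lets the two chemical potentials differ, whereas Landau's theory assumes complete local equilibrium. The latter corresponds to (4.1)–(4.2) with

$$\bar Q\ \text{omitted},\qquad m=g\bar\rho-\tfrac12|w|^2,\tag{4.9}$$

and with $\bar S$ an unknown determined by this constraint.

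To recover the usual form, let $s=-\int h(F)\,dp$ and $\Pi_{\rm tot}=\Pi+g(\frac12\bar\rho^2+2\bar\rho\bar n+\bar n^2)$. Under (4.9) we have $a=0$. Add the two mass balances, add the two momentum balances, and take $\Psi=-\ell$ in (4.1). This gives

$$\partial_t(\bar n+\bar\rho)+\nabla\cdot(\bar nu+\bar\rho\bar v)=0,\qquad\partial_ts+\nabla\cdot(su)=0,$$
$$\partial_t(\bar nu+\bar\rho\bar v)+\nabla\cdot(\bar nu\otimes u+\bar\rho\bar v\otimes\bar v)+\nabla\Pi_{\rm tot}=0,\qquad\partial_t\bar v+\nabla\big(\tfrac12|\bar v|^2+\bar\mu_c\big)=0.$$

From $d\Pi=s\,dT-\bar n\,dm$ we also get $d\Pi_{\rm tot}=(\bar n+\bar\rho)\,d\bar\mu_c+s\,dT+\bar n\,w\cdot dw$. These are Landau's equations [16, §139]. Their formal derivation from the kinetic system is given in [17, 20].

**Theorem 4.3 (Landau limit).** *Let a regular state, bounded by $M$ in $C^{12}$, solve (4.1)–(4.2) with the closure (4.9). There are $\lambda_0,\hbar_0>0$, depending only on $M$ and $g$, with the following property. For all $\epsilon\le1$, $\lambda\ge\lambda_0$ and $\hbar\le\hbar_0$, every admissible solution satisfying (B) obeys*

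$$\sup_{t\le t_*}\mathcal E(t)\le C\big(\mathcal E(0)+\epsilon+\lambda^{-1}+\hbar^4\big).$$

*Proof.* Restore $\bar Q=O(\hbar^2)$ in $\bar\mu_c$ and $\bar\omega$. Replace $m$ by $m'=m-\bar Q$, and leave the other fields unchanged. For small $\hbar$, the new state is regular and satisfies (B), with $2M$ in place of $M$. Its defect is $O(\hbar^2)$. It has $a=0$, and hence $\bar\Gamma=0$.

For $\lambda\ge M/\Gamma_*$ we have $|\bar S|\le\Gamma_*\lambda$, so (4.8) gives the estimate for the distance $\mathcal E'$ to the new state. Finally,

$$h(f|F')=h(f|F)+h(F|F')+(f-F)(\ell-\ell'),\qquad\ell-\ell'=O(\hbar^2).$$

With (3.4), this shows that $\mathcal E+\hbar^4\asymp\mathcal E'+\hbar^4$. ∎

## 5. The two-fluid Navier–Stokes approximation

Throughout this section $\hbar=1$ and $0<\lambda\le\epsilon$.

### 5.1 Transport coefficients

Let $\Sigma=\nabla u+\nabla u^{\mathsf T}-\frac23(\nabla\cdot u)I$ and $B=\frac12|V|^2V$. Define

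$$\eta=\frac1{10T}\sum_{i,k}(A_{ik},L^{-1}A_{ik})_N,\qquad\kappa=\frac1{3T^2}\sum_i(B_i,L^{-1}B_i)_N.$$

By Lemma 3.1, these are smooth positive functions of $(T,m)$. Rotation invariance gives $(A,\varphi)_N=-\eta\Sigma$ and $(B,\varphi)_N=-\kappa\nabla T$.

The Navier–Stokes system consists of (4.1)–(4.2) with $\bar S=\lambda\bar\Gamma$, and with

$$\epsilon\nabla\cdot(\eta\Sigma)\qquad\text{and}\qquad\epsilon\nabla\cdot(\eta\Sigma u+\kappa\nabla T)$$

added to the right sides of the momentum and energy equations. Equivalently, the fluxes $\int p\Psi F\,dp$ in (4.1) are replaced by $\int p\Psi(F+\epsilon N\varphi)\,dp$.

### 5.2 Error estimates

**Theorem 5.1 (Navier–Stokes approximation).** *Let a regular state solve the Navier–Stokes system, with $|\bar\Gamma|\le\Gamma_*$. Consider an admissible solution with $\|\nabla U\|_{L^2((0,t_*)\times\mathbb T^3)}\le M$ and $\mathcal E(0)\le M\epsilon^2$. Then*

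$$\sup_{t\le t_*}\mathcal E(t)\le C\epsilon^2,\tag{5.1}$$

$$\int_0^{t_*}\big\|\langle p\rangle^3\big(f-F-N\xi-\epsilon N\varphi\big)\big\|_{L^1_{r,p}}\,dt\le C\epsilon^{3/2}.\tag{5.2}$$

*If moreover $(\tilde n,\tilde j,\tilde E,\tilde\rho,\tilde v)=0$ at $t=0$, then*

$$\sup_{t\le t_*}\big\|(\tilde n,\tilde j,\tilde E,\tilde\rho,\tilde v)\big\|_{H^{-3}}\le C\epsilon^{3/2}.\tag{5.3}$$

*Proof. Step 1: the corrected free energy.* We are in case (A), with $\gamma\le C\epsilon$ and $|\bar S|\le C\epsilon$. Put

$$\mathcal H_\varphi=\mathcal H_*-\epsilon\iint T\varphi\tilde f\,dp\,dr.$$

The correction is $O(\epsilon\sqrt{\mathcal E})$, so $\mathcal H_\varphi+C\epsilon^2\asymp\mathcal E+\epsilon^2$ for $C$ large.

Test $\mathbb D\tilde f=\lambda C_{12}+\epsilon^{-1}C_{22}-\mathbb DF$ against $T\varphi$. Since $\varphi$ is orthogonal to the invariants, $-\int\varphi\,\mathbb DF\,dp=(\varphi,L\varphi)_N$. By (3.13), $\int\varphi C_{12}\,dp=O(1)$. By (3.3), $|\mathbb D(T\varphi)|\le C(1+|\nabla U|)\langle p\rangle^4$. Hence

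$$-\epsilon\frac d{dt}\iint T\varphi\tilde f\le\int T\Big(\frac12\int\alpha\beta[\varphi]\,d\sigma_{22}-\epsilon(\varphi,L\varphi)_N\Big)+C\mathcal E+C\epsilon^2\big(1+\|\nabla U\|_2^2\big).$$

Add this to (4.7), and apply (3.6) to $\int\tilde fL\varphi\,dp$. By (3.7), the leading terms form a square:

$$-\frac D\epsilon+\int\alpha\beta[\varphi]\,d\sigma_{22}-\epsilon(\varphi,L\varphi)_N=-\frac{D_\varphi}\epsilon+O(\epsilon\sqrt H),$$

where

$$D_\varphi=\int\Big(\alpha-\frac\epsilon2\beta[\varphi]\Big)^2d\sigma_{22}.$$

Also $|\bar S|\sqrt D\le C\epsilon(\sqrt{D_\varphi}+\epsilon)$. Young's inequality gives

$$\frac{d\mathcal H_\varphi}{dt}+c\int\Big(\frac{D_\varphi}\epsilon+\lambda Z^2\Big)\le C\iint\langle p\rangle h(f|F)+C\mathcal E+C\epsilon^2\big(1+\|\nabla U\|_2^2\big).\tag{5.4}$$

*Step 2: the entropy flux and the Chapman–Enskog expansion.* Let $|\chi|\le\langle p\rangle^3$ and $\zeta=L^{-1}\chi$. In (3.6), split $\alpha$ into $\alpha-\frac\epsilon2\beta[\varphi]$ and $\frac\epsilon2\beta[\varphi]$. Apply Cauchy–Schwarz to the first part and (3.7) to both. We obtain

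$$\Big|\int\tilde f\,\mathbb P^\perp\chi\,dp-\epsilon(\varphi,\chi)_N\Big|\le C(H+\epsilon^2)+C\sqrt{D_\varphi}\,\big((\zeta,\chi)_N+\sqrt H\big)^{1/2}.\tag{5.5}$$

For $\chi=\chi_*$, both $(\varphi,\chi_*)_N$ and $(\zeta,\chi_*)_N$ are $O(\sqrt H)$ by (3.5). Therefore, for any $\tau>0$,

$$\int\langle p\rangle h(f|F)\,dp\le C\Big(H+\epsilon^2+\big(D_\varphi\sqrt H\big)^{1/2}\Big)\le\tau\frac{D_\varphi}\epsilon+C_\tau(H+\epsilon^2).$$

Choose $\tau$ small and apply Gronwall's lemma to (5.4). This gives

$$\sup_t\mathcal E+\int_0^{t_*}\!\!\int\Big(\frac{D_\varphi}\epsilon+\lambda Z^2\Big)\le C\epsilon^2,\tag{5.6}$$

which contains (5.1).

The left side of (5.5) equals $|\int\chi(\tilde f-N\xi-\epsilon N\varphi)\,dp|$. Take the supremum over $\chi$ at each $(t,r)$, integrate, and use (5.6). This proves (5.2). By (3.10), (5.6) and $\lambda\le\epsilon$, we also have

$$\|\tilde S\|_{L^2_{t,r}}+\lambda\|\tilde\omega\|_{L^2_{t,r}}\le C\epsilon^{3/2}.\tag{5.7}$$

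*Step 3: the moments of the cloud.* Recall that $L^1\subset H^{-2}$ on $\mathbb T^3$. Let $\mathcal O_k$ denote any term of size $O(\epsilon^{3/2})$ in $L^1_tH^{-k}$.

Subtract the Navier–Stokes equations from the moments of (2.1). For $\Psi=1,p,\frac12|p|^2$, the estimates (5.1), (5.2) and (5.7) give

$$\partial_t\!\int\Psi\tilde f+\nabla\cdot\!\int p\Psi N\xi+\nabla\bar U\cdot\!\int\tilde f\,\nabla_p\Psi+\nabla\tilde U\cdot\!\int F\,\nabla_p\Psi=-\nabla\tilde U\cdot\!\int\tilde f\,\nabla_p\Psi+\mathcal O_3.$$

The left side is the linearization of the left side of (4.1). The quadratic terms on the right are

$$\tilde n\nabla\tilde U=2g\tilde n\nabla\tilde\rho+g\nabla\tilde n^2,\qquad \tilde j\cdot\nabla\tilde U=2g\big(\tilde j\cdot\nabla\tilde\rho+\nabla\cdot(\tilde n\tilde j)-\tilde n\tilde S\big)+g\,\partial_t\tilde n^2.$$

By (5.1), all these terms except $g\,\partial_t\tilde n^2$ are $\mathcal O_3$. We absorb that one into the unknown $y=(\tilde n,\tilde j,\tilde E+g\tilde n^2)$, which differs from the moments of $\tilde f$ by $O(\epsilon^2)$ in $L^\infty_tL^1$.

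Thus $y$ solves a linear first-order system, forced by smooth multiples of $\nabla\tilde\rho$ and by $\mathcal O_3$. Let $(n',u',\Pi')$ be the linearized density, velocity and pressure associated with $y$, and let $D_t=\partial_t+u\cdot\nabla$. The principal part is

$$D_tn'+\bar n\nabla\cdot u',\qquad D_tu'+\bar n^{-1}\nabla\Pi'+2g\nabla n',\qquad D_t\Pi'+\tfrac53\Pi\,\nabla\cdot u'.$$

It is symmetrized by $\operatorname{diag}(2g,\bar nI,3/(5\Pi))$. The energy estimate in $H^{-3}$, which is dual to the usual one in $H^3$, gives

$$\|y(t)\|_{H^{-3}}\le C\int_0^t\|\tilde\rho\|_{H^{-2}}\,dt'+C\epsilon^{3/2}.\tag{5.8}$$

*Step 4: the condensate.* Define $\vartheta$ by $\partial_t\vartheta=-(\bar v\cdot\tilde v+\frac12|\tilde v|^2+\tilde\mu_c)$ and $\vartheta(0)=0$. Then $\nabla\vartheta=\tilde v$. With $\mathcal A=\bar\rho^{-1}\nabla\cdot(\bar\rho\nabla\,\cdot\,)$, we have $\tilde Q=-\frac14(\mathcal A\theta+\frac12|\nabla\theta|^2)$. So (5.1) and (5.7) give

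$$(\partial_t+\bar v\cdot\nabla)\theta+\mathcal A\vartheta=\mathcal O_2,\qquad(\partial_t+\bar v\cdot\nabla)\vartheta-\tfrac14\mathcal A\theta+g\bar\rho\theta+2g\tilde n=\mathcal O_2.$$

The function $z=\sqrt{\bar\rho}\,(\frac12\theta+i\vartheta)$ therefore solves

$$\big(\partial_t+\bar v\cdot\nabla-\tfrac i2\Delta\big)z=-2ig\sqrt{\bar\rho}\,\tilde n+\mathcal Bz+\mathcal O_2,$$

where $\mathcal B$ is a real-linear multiplication operator with smooth coefficients.

The term containing $\tilde n$ would lose one derivative. We remove it by the normal form

$$z'=z-4g(\Delta-1)^{-1}\big(\sqrt{\bar\rho}\,\tilde n\big).$$

Since $\partial_t\tilde n=-\nabla\cdot\tilde j+\tilde S$, the forcing in the equation for $z'$ is bounded in $H^{-2}$ by $C(\|z'\|_{H^{-2}}+\|y\|_{H^{-3}})$, up to a term $\mathcal O_2$. The operator $\frac i2\Delta$ is skew-adjoint on $H^{-2}$, so

$$\|z'(t)\|_{H^{-2}}\le C\int_0^t\big(\|z'\|_{H^{-2}}+\|y\|_{H^{-3}}\big)\,dt'+C\epsilon^{3/2}.\tag{5.9}$$

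Finally, $\tilde\rho=\bar\rho\theta+O(\theta^2)$ and $\tilde v=\nabla\vartheta$ imply

$$\|\tilde\rho\|_{H^{-2}}+\|\tilde v\|_{H^{-3}}\le C\big(\|z'\|_{H^{-2}}+\|y\|_{H^{-3}}+\epsilon^2\big).$$

Adding (5.8) and (5.9) and applying Gronwall's lemma proves (5.3). ∎

We close with three comments on this result.

- The rate in (5.1) is optimal. By (5.2) and (3.4), $\epsilon\|N\varphi\|_{L^1_{t,r,p}}\le C\sup_t\sqrt{\mathcal E}+C\epsilon^{3/2}$, and $\varphi$ vanishes only where $\Sigma$ and $\nabla T$ both vanish.
- In (5.2), the term $N\xi$ only adjusts the hydrodynamic moments of $F$. The estimate therefore justifies the Newton and Fourier laws for the thermal cloud in a strong norm, with remainder $O(\epsilon^{3/2})$.
- The derivation in [14] takes $g=\epsilon^{\delta_0}$ in order to discard the mean field in the dissipative terms. For fixed $g$ no such assumption is needed, because $\nabla U\cdot\nabla_p\ell$ is a collision invariant. The limit $g\to0$ itself closes the gap and is not covered here.
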